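\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\itm}[1]{\subsection{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\Q}{{\bf Q}}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\MT}{{\rm MT}}
\newcommand{\End}{{\rm End}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\der}{{\rm der}}
\newcommand{\ol}{\overline}

\begin{document}
\title{ABELIAN MOTIVES OVER $\Q$ AND THEIR PRIMES OF BAD REDUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semistable abelian motive over $\Q$ comes from a semistable abelian variety over $\Q$ with the same primes of bad reduction. For abelian motives, this extends the theorems of Fontaine, Abrashkin and Schoof to every weight.
\end{abstract}
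\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Varieties over $\Q$ with very few primes of bad reduction are understood only in low cohomological degree. Fontaine and Abrashkin proved that there is no nonzero abelian scheme over $\Z$ (\cite{Fo2}, \cite{Ab1}), and that a smooth proper scheme over $\Z$ has $h^{a,b}=0$ for $a\ne b$ and $a+b\le 3$ (\cite{Fo3}, \cite{Ab2}). When one prime $l$ of semistable reduction is allowed, the work of Brumer and Kramer \cite{BK} and of Schoof \cite{Sc1} excludes abelian varieties for $l=2,3,5,7,13$, and Abrashkin \cite{Ab3} treated degree two for $l=3$. The motive of Ramanujan's form $\Delta$ shows that such statements cannot hold for all motives. We prove them in every degree for the abelian motives, that is, those which over $\Qb$ are cut out of the cohomology of abelian varieties. The difficulty is that an abelian variety attached to such a motive, for instance by the Kuga-Satake construction \cite{KS}, is given only over some number field, and it may be ramified where the motive is not.

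We show that an abelian motive over $\Q$ with connected motivic Galois group belongs to the tensor category generated by an abelian variety over $\Q$ which has exactly the same primes of good reduction and of semistable reduction (Theorem \ref{main}). Connectedness is automatic if the motive is semistable everywhere. It follows that a semistable abelian motive which is unramified outside one of the primes $2,3,5,7,13$ is a sum of Tate motives, and we determine those which are unramified outside $11$ or outside $15$. In the last section we show that the theorem fails over $\Q(i)$.

The lifting of motives through central extensions of their Galois groups is a question of Serre \cite[\S 8]{Se2}. For abelian varieties it was studied by Noot \cite{No} and by Patrikis \cite{Pa1}, who also obtained lifts of $\ell$-adic systems with good reduction outside a common, possibly larger, finite set of primes \cite{Pa2}. Our descent follows Ribet's treatment of $\Q$-curves \cite{Ri2} and the method of \cite{Pa1}. Both rest on a theorem of Tate, to whom the removal of ramification by a Dirichlet character is also due \cite[\S 6]{Se1}. What makes these tools apply to a motive of any weight is a restriction on the Mumford-Tate group, forced by the ground field $\Q$, which we prove in Sections 2 and 3.

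\section{Abelian motives}

\itm{Motives}\label{mot} Let $\Qb$ be the algebraic closure of $\Q$ in $\CC$ and let $\Gamma=\Gal(\Qb/\Q)$. We use motives for absolute Hodge cycles \cite[\S 6]{DM}. The Betti realization $M\mapsto M_{\rm B}$ identifies the motives over $\Q$ with the representations of a pro-reductive $\Q$-group $\cG$, and the motives over $\Qb$ with those of a group $\ol\cG$. By \cite[Prop. 6.23]{DM} there is an exact sequence
$$1\longrightarrow \ol\cG\longrightarrow \cG\longrightarrow\Gamma\longrightarrow 1,$$
and for every prime $\ell$ there is a homomorphic section $\rho_\ell:\Gamma\to\cG(\Q_\ell)$, which gives the Galois action on $M_\ell=M_{\rm B}\otimes\Q_\ell$. The representations which factor through $\Gamma$ are the Artin motives. We write $h^0(L)$ for the Artin motive of a number field $L$, and $\ol M$ for the base change of $M$ to $\Qb$. Over either field, the contravariant functor $h^1$ is fully faithful on abelian varieties up to isogeny.

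Let $\langle M\rangle$ be the Tannakian subcategory generated by $M$ and $\Q(-1)$. For $M$ over $\Q$, let $G(M)$ be the image of $\cG$ in $GL(M_{\rm B}\oplus\Q(-1))$. A motive $N$ over $\Q$ lies in $\langle M\rangle$ if and only if $G(M\oplus N)$ acts faithfully on $M_{\rm B}\oplus\Q(-1)$.

\itm{Mumford-Tate groups} Let $\mu$ and $\ol\mu$ be the cocharacters which act on the Hodge component of type $(a,b)$ by $z^a$ and $z^b$ respectively. The group $\MT(M)$ is the smallest $\Q$-subgroup of $GL(M_{\rm B}\oplus\Q(-1))$ through which $\mu$ factors. It is connected and reductive, and the weight $w=\mu\ol\mu$ is a central cocharacter defined over $\Q$. We denote by $t$ the character given by the action on $\Q(-1)$, so that $t(\mu(z))=z$ and $t(w(z))=z^2$.

\itm{Definition}\label{defab} A motive $M$ over $\Q$ is {\it abelian} if $\ol M\in\langle h^1(A)\rangle$ for some abelian variety $A$ over $\Qb$. Examples are the motives of products of curves, of Fermat hypersurfaces, of K3 surfaces and of cubic fourfolds (see \cite[\S 6]{DM}, \cite{An}).

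Hodge classes on abelian varieties are absolute Hodge \cite[Th. 2.11]{De1}. Hence, if $M$ is abelian, the image of $\ol\cG$ in $G(M)$ is $\MT(M)$. This is therefore the identity component of $G(M)$, and
$$G(M)/\MT(M)=\Gal(L(M)/\Q)$$
for a Galois number field $L(M)$. We say that $M$ is {\it connected} if $L(M)=\Q$.

\itm{Lemma}\label{h1} {\it Let $N$ be a motive over $\Q$ such that $\ol N$ is a summand of $h^1(A)$ for an abelian variety $A$ over $\Qb$. Then $N\cong h^1(B)$ for an abelian variety $B$ over $\Q$.}

\pf Let $C$ be the Weil restriction to $\Q$ of a model of $A$ over a number field. Then $\ol N$ is a quotient of $h^1(\ol C)$. The $\ol\cG$-invariants of $h^1(C)^\vee\otimes N$ form an Artin motive $W$, and the evaluation map $h^1(C)\otimes W\to N$ is surjective. Now $W$ is a summand of $h^0(L)^{\oplus m}$ for some $L$ and $m$, and $h^1(C)\otimes h^0(L)\cong h^1(\Res_{L/\Q}C_L)$. So $N$ is a summand of the $h^1$ of an abelian variety over $\Q$, and we conclude by full faithfulness. \qed

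\itm{Reduction}\label{red} For a prime $p$, let $I_p\subset D_p\subset\Gamma$ be an inertia group and a decomposition group. We say that $M$ is {\it unramified at $p$} if $I_p$ acts trivially on $M_\ell$ for some $\ell\ne p$, and {\it semistable at $p$} if $I_p$ acts unipotently on $M_\ell$ for some $\ell\neq p$. Since $I_p$ acts trivially on $\Q_\ell(-1)$, its image in $G(M)(\Q_\ell)$ is then trivial, respectively unipotent. We call $M$ {\it semistable} if it is semistable at every prime.

For $M=h^1(B)$ these conditions do not depend on $\ell$. They mean that $B$ has good reduction at $p$ \cite[Th. 1]{ST}, respectively semistable reduction at $p$ \cite[\S 3]{Gr}.

\section{Connected motives}

\noindent The first lemma is an application of Minkowski's theorem, of the kind made in \cite{Ri1} for endomorphisms.

\itm{Lemma}\label{mink} {\it If the abelian motive $M$ is semistable at $p$, then $L(M)$ is unramified at $p$. In particular, a semistable abelian motive is connected.}

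\pf For every $\ell$, the composite $\Gamma\to G(M)(\Q_\ell)\to\Gal(L(M)/\Q)$ is the quotient map, because $\rho_\ell$ is a section. Unipotent elements lie in the identity component, so $I_p$ has trivial image. A number field unramified at all primes is equal to $\Q$. \qed

\itm{Lemma}\label{kert} {\it Let $P=\MT(N)$ for a motive $N$, and suppose that $P=w(\Gm)P^{\der}$. Then $P^{\der}=\ker t$.}

\pf The torus $P/P^{\der}$ is a quotient of $\Gm$, so there is a character $\chi$ of $P$, defined over $\Q$, with kernel $P^{\der}$. Write $\chi(\mu(z))=z^n$. The kernel of $\chi t^{-n}$ is a $\Q$-subgroup through which $\mu$ factors, and hence $\chi=t^n$. Thus $\ker t\subset P^{\der}$, and the other inclusion is clear. \qed

\itm{Proposition}\label{struct} {\it Let $M$ be a connected abelian motive over $\Q$, and let $G=G(M)=\MT(M)$. Then:
\begin{enumerate}
\item the cocharacters $\mu$ and $\ol\mu$ are conjugate under $G(\Q)$;
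\item $G=w(\Gm)G^{\der}$;
\item $\mu$ acts nontrivially on every simple ideal of ${\rm Lie}(G^{\der})\otimes\CC$.
\end{enumerate}}

\pf (1) Complex conjugation on the complex points of varieties over $\Q$ induces an involution $F_\infty$ of $M_{\rm B}\oplus\Q(-1)$, whose $\CC$-linear extension exchanges the types $(a,b)$ and $(b,a)$. Its $\Q_\ell$-linear extension is the action of the complex conjugation in $\Gamma$. So $F_\infty$ lies in $G(\Q_\ell)$, and being rational it lies in $G(\Q)$. It conjugates $\mu$ to $\ol\mu$.

(2) By (1), we have $w=\mu^2$ in the torus $G/G^{\der}$. There the image of $\mu$ is thus the image of $w$, which is defined over $\Q$. Since $G=\MT(M)$, it is the whole torus.

(3) Let $\mathfrak h$ be a $\Q$-simple ideal of ${\rm Lie}(G^{\der})$. It is an irreducible representation of $G$, hence the Betti realization of a motive $N$ over $\Q$. The simple ideals of $\mathfrak h\otimes\CC$ are irreducible and pairwise nonisomorphic representations. So $F=\End(N)$ is a number field, and these ideals are the spaces $\mathfrak h_\tau=\mathfrak h\otimes_{F,\tau}\CC$, where $\tau$ runs over the embeddings of $F$ in $\CC$.

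The de Rham realization of $N$ is a filtered vector space over $\Q$ on which $F$ acts. Its graded pieces are vector spaces over $F$, so their complexifications are free $F\otimes\CC$-modules. Therefore the Hodge numbers of $\mathfrak h_\tau$ do not depend on $\tau$. If $\mu$ acted trivially on one $\mathfrak h_\tau$, it would act trivially on all of them. Then $G=\MT(M)$ would act trivially on $\mathfrak h$, which is absurd. \qed

\section{An abelian variety over $\Qb$}

\noindent In this section and the next, $M$ is a connected abelian motive over $\Q$ and $G=G(M)$. The Mumford-Tate group of the abelian variety in Definition \ref{defab} can be much larger than $G$. We show that a suitable factor of it is related to $M$ as a Kuga-Satake variety is related to a general K3 surface, namely through a central isogeny. The count of eigenvalues below is the one used in \cite[\S 1.3]{De2}, combined with Proposition \ref{struct}.

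\itm{Proposition}\label{A0} {\it There is an abelian variety $A_0$ over $\Qb$ such that the group $P=\MT(\ol M\oplus h^1(A_0))$ has the following properties:
\begin{enumerate}
\item the projection $P\to G$ is surjective with finite central kernel;
\item $P$ acts faithfully on $H^1(A_0,\Q)\oplus\Q(-1)$.
\end{enumerate}}

\pf Choose $A$ over $\Qb$ with $\ol M\in\langle h^1(A)\rangle$, and put $V=H^1(A,\Q)$ and $R=\MT(h^1(A))$. We have a surjection $\pi:R\to G$ compatible with $\mu$, $w$ and $t$. Let $D$ be the product of the almost simple $\Q$-factors of $R^{\der}$ which are not killed by $\pi$. It is normal in $R$, and $D\to G^{\der}$ is an isogeny. Write
$${\rm Lie}(R)=\mathfrak d\oplus\mathfrak c,\qquad V=V^D\oplus V_0,$$
where $\mathfrak d={\rm Lie}(D)$, the ideal $\mathfrak c$ is the centralizer of $\mathfrak d$, and $V_0=\mathfrak dV$. The subspace $V_0$ is stable under $R$, so $V_0=H^1(A_0,\Q)$ for an isogeny factor $A_0$ of $A$.

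Let $\dot\mu$ and $\dot w$ be the derivatives of $\mu$ and $w$ at $1$, and write
$$\dot\mu=X+Y,\qquad X\in\mathfrak d\otimes\CC,\quad Y\in\mathfrak c\otimes\CC.$$
Both $X$ and $Y$ lie in the Lie algebra of a maximal torus containing the image of $\mu$, so they are semisimple. The element $X$ has two further properties.

First, the derivative of $\ol\mu$ is $\dot w-\dot\mu$, whose component in $\mathfrak d\otimes\CC$ is $-X$. By Proposition \ref{struct}(1), the images of $X$ and $-X$ in ${\rm Lie}(G^{\der})\otimes\CC$ are conjugate under $G(\CC)$. Hence $X$ and $-X$ are conjugate under $D(\CC)$. Secondly, by Proposition \ref{struct}(3), $X$ has a nonzero component in every simple ideal of $\mathfrak d\otimes\CC$. It follows that on every nontrivial complex representation of $D$ the element $X$ has a pair of eigenvalues $a,-a$ with $a\ne0$.

We apply this to the eigenspace of $Y$ in $V_0\otimes\CC$ for an eigenvalue $y$. It is a nonzero representation of $D$ without invariants. So $y+a$ and $y-a$ are distinct eigenvalues of $\dot\mu$ on $V\otimes\CC$. These are $0$ and $1$, and hence $y=1/2$. Thus $Y$ acts on $V_0\otimes\CC$ as $\dot w/2$.

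The image of $Y$ in ${\rm Lie}(G)\otimes\CC$ is central, so it is a multiple of $\dot w$ by Proposition \ref{struct}(2). On $\Q(-1)$ the elements $X$, $\dot\mu$ and $\dot w$ act as $0$, $1$ and $2$, and so this multiple is again $\dot w/2$.

The group $P$ is the image of $R$ in $GL(M_{\rm B}\oplus V_0\oplus\Q(-1))$. Let $D'$ be the image of $D$. We have shown that $\dot\mu=X+\dot w/2$ in ${\rm Lie}(P)\otimes\CC$. So $\mu$ factors through the $\Q$-subgroup $w(\Gm)D'$, and
$$P=w(\Gm)D',\qquad P^{\der}=D'.$$
In particular $\dim P\le 1+\dim D=\dim G$. The surjection $P\to G$ has therefore finite kernel, which is central because $P$ is connected. This proves (1).

Let $g\in P(\CC)$ act trivially on $V_0$ and on $\Q(-1)$. By Lemma \ref{kert}, it is the image of an element $d\in D(\CC)$. Then $d$ acts trivially on $V_0$, on $V^D$ and on $\Q(-1)$, so $d=1$. This proves (2). \qed

\section{Descent}

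\itm{Tate's theorem}\label{tate} If $\Gamma$ acts trivially on the discrete group $\Qb^*$, then $H^2(\Gamma,\Qb^*)=0$ (see \cite[\S 6]{Se1}). In other words, a central extension of $\Gal(L_1/\Q)$ by $\Qb^*$, where $L_1$ is a Galois number field, splits after pull-back to $\Gal(L_2/\Q)$ for some Galois number field $L_2\supset L_1$.

\itm{Notation} We keep $A_0$ and $P$ as in Proposition \ref{A0}, and denote by $Z$ the kernel of $P\to G$. The space $H^1(A_0,\Qb)$ is the sum of its eigenspaces for $Z(\Qb)$. Let $U\neq 0$ be one of them. The action of $P$ on $U$ induces a projective representation
$$\ol r:G_{\Qb}\longrightarrow PGL(U).$$
For a sufficiently large number field $E\subset\Qb$, we have $U=U_E\otimes_E\Qb$ for a $P$-stable subspace $U_E\subset H^1(A_0,E)$, and $\ol r$ is defined over $E$.

\itm{Proposition}\label{desc} {\it For $E$ sufficiently large, there is a motive $N$ over $\Q$ with an action of $E$ such that:
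\begin{enumerate}
\item $\ol N$ is the summand of $h^1(A_0)\otimes E$ with Betti realization $U_E$;
\item the projectivization of the $E$-linear representation $\cG_E\to GL(U_E)$ defined by $N$ is the composite of $\cG_E\to G_E$ with $\ol r$.
\end{enumerate}}

\pf Let $C$ be an abelian variety over $\Q$ such that $A_0$ is a factor of $\ol C$. Put $\Pi=G(M\oplus h^1(C))$, with identity component $\Pi^0$ and group of components $\Gal(L_1/\Q)$. We have homomorphisms $\Pi\to G$ and $f:\Pi^0\to P$, and $f$ lifts the restriction of the first one. Let $r_0$ be the representation of $\Pi^0_{\Qb}$ on $U$ given by $f$.

Take $g\in\Pi(\Qb)$, and let $\tilde g\in P(\Qb)$ have the same image in $G(\Qb)$. The homomorphisms $x\mapsto f(gxg^{-1})$ and $x\mapsto\tilde gf(x)\tilde g^{-1}$ differ by a homomorphism from the connected group $\Pi^0_{\Qb}$ to the finite central group $Z_{\Qb}$. So
\begin{equation}\label{eq}
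f(gxg^{-1})=\tilde gf(x)\tilde g^{-1}\qquad(x\in\Pi^0(\Qb)).
\end{equation}

Let $\Delta$ be the group of pairs $(g,u)\in\Pi(\Qb)\times GL(U)$ such that $g$ and $u$ have the same image in $PGL(U)$. For such a pair, $u$ is a scalar multiple of the action of $\tilde g$. By (\ref{eq}), the graph of $r_0$ is a normal subgroup of $\Delta$. The quotient $\Delta'$ is a central extension of $\Gal(L_1/\Q)$ by $\Qb^*$. By \ref{tate}, for some $L_2$ there is a homomorphism $s:\Gal(L_2/\Q)\to\Delta'$ over $\Gal(L_1/\Q)$.

The group $\cG$ maps to the algebraic group
$$\Pi'=\Pi\times_{\Gal(L_1/\Q)}\Gal(L_2/\Q).$$
For $(g,\sigma)\in\Pi'(\Qb)$ there is a unique $u$ such that $(g,u)$ lies in $\Delta$ and has class $s(\sigma)$ in $\Delta'$. Put $r(g,\sigma)=u$. Then $r$ is a homomorphism, and it is algebraic because it equals $r_0$ on the identity component $\Pi^0$ of $\Pi'$. So $r$ is defined over $E$ if $E$ is large enough. The space $U_E$, regarded as a vector space over $\Q$, is then a representation of $\cG$ commuting with $E$. The corresponding motive satisfies (1) and (2) by construction. \qed

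\section{Ramification}

\noindent The motive $N$ of Proposition \ref{desc} may be ramified at new primes, but only through scalars. We now remove these scalars.

\itm{Lemma}\label{twist} {\it Let $B\ne0$ be an abelian variety over $\Q$ with an action, up to isogeny, of a number field $E$, and let $p\ne\ell$ be primes. Suppose that every $\sigma\in I_p$ acts on $h^1(B)_\ell$ as the product of an element $\chi(\sigma)\in(E\otimes\Q_\ell)^*$ and a unipotent operator. Then $\chi$ is the restriction to $I_p$ of a character $\chi_p:\Gamma\to E^*$ of finite order which is unramified at all primes different from $p$.}

\pf On the rational Tate module $V_\ell(B)$, which is dual to $h^1(B)_\ell$, the semisimple part of $\sigma$ is $\chi(\sigma)^{-1}$. Choose a finite Galois extension of the maximal unramified extension of $\Q_p$ over which $B$ is semistable. Let $B_s$ be the identity component of the special fibre of the N\'eron model over this field. It is a nonzero semiabelian variety over $\ol{\bf F}_p$, and $E\subset\End(B_s)\otimes\Q$. The group $I_p$ acts on $B_s$ through a finite quotient, say by $\sigma\mapsto a(\sigma)$. The inclusion $V_\ell(B_s)\subset V_\ell(B)$ is compatible with the actions of $E$ and of $I_p$ (see \cite[\S\S 3, 4]{Gr}).

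The map
$$\End(B_s)\otimes\Q_\ell\longrightarrow\End(V_\ell(B_s))$$
is injective. Indeed, this holds for tori and for abelian varieties, and an endomorphism of $B_s$ which vanishes on the maximal torus and on the abelian quotient is zero.

As $a(\sigma)$ has finite order, it is semisimple on $V_\ell(B_s)$, where it therefore equals $\chi(\sigma)^{-1}$. By the injectivity, $a(\sigma)=\chi(\sigma)^{-1}$ in $\End(B_s)\otimes\Q_\ell$. Inside this algebra we have
$$(\End(B_s)\otimes\Q)\cap(E\otimes\Q_\ell)=E.$$
So $\chi$ is a continuous character of finite order from $I_p$ to $E^*$.

Since $\Gamma$ commutes with $E$, the character $\chi$ is invariant under conjugation by $D_p$. Since $D_p/I_p$ is procyclic, the commutators $[d,\sigma]$ with $d\in D_p$ and $\sigma\in I_p$ generate a dense subgroup of the commutator subgroup of $D_p$. So $\chi$ factors through the image of $I_p$ in $D_p^{\rm ab}$. By the local Kronecker-Weber theorem, the $p$-adic cyclotomic character $\kappa_p:\Gamma\to\Z_p^*$ identifies this image with $\Z_p^*$. Thus $\chi=\psi\circ\kappa_p$ on $I_p$ for a character $\psi:\Z_p^*\to E^*$ of finite order, and we take $\chi_p=\psi\circ\kappa_p$. \qed

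\itm{Theorem}\label{main} {\it Let $M$ be a connected abelian motive over $\Q$. Then there is an abelian variety $B$ over $\Q$ such that $M\in\langle h^1(B)\rangle$ and such that, for every prime $p$:
\begin{enumerate}
\item $B$ has good reduction at $p$ if and only if $M$ is unramified at $p$;
\item $B$ has semistable reduction at $p$ if and only if $M$ is semistable at $p$.
\end{enumerate}}

\pf Let $\Sigma$ be the set of primes at which $M$ is semistable. For $p\in\Sigma$, choose $\ell(p)\ne p$ such that $I_p$ acts unipotently on $M_{\ell(p)}$, and trivially if $M$ is unramified at $p$.

Fix an eigenspace $U$, and take $E$ and $N$ from Proposition \ref{desc}. By Lemma \ref{h1}, $N$ is the $h^1$ of an abelian variety over $\Q$. Let $p\in\Sigma$, $\ell=\ell(p)$ and $\sigma\in I_p$. The image of $\sigma$ in $G(\Q_\ell)$ is unipotent. By Proposition \ref{desc}(2), its image in $PGL(U_E\otimes_EE_\lambda)$ is unipotent for every place $\lambda$ of $E$ above $\ell$. So $\sigma$ has a single eigenvalue on $U_E\otimes_E E_\lambda$, and taking the trace we see that this eigenvalue lies in $E_\lambda$. Hence $\sigma$ acts on $N_\ell$ as $\chi(\sigma)u(\sigma)$, with $\chi(\sigma)\in(E\otimes\Q_\ell)^*$ and $u(\sigma)$ unipotent. If $M$ is unramified at $p$, the projective images are trivial, and so $u(\sigma)=1$.

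Lemma \ref{twist} gives a character $\chi_p$ for each $p\in\Sigma$. It is trivial when $N$ is unramified at $p$, hence for almost all $p$. Let $W$ be the Artin motive $E$ on which $\Gamma$ acts by $\prod_{p\in\Sigma}\chi_p^{-1}$. The motive $N\otimes_EW$ has the same base change to $\Qb$ as $N$. By Lemma \ref{h1},
$$N\otimes_EW\cong h^1(B_U)$$
for an abelian variety $B_U$ over $\Q$. For $p\in\Sigma$, the characters $\chi_q$ with $q\ne p$ are trivial on $I_p$. So $\sigma\in I_p$ acts on $h^1(B_U)_{\ell(p)}$ as $u(\sigma)$. By \ref{red}, $B_U$ has semistable reduction at all $p\in\Sigma$, and good reduction wherever $M$ is unramified.

Let $B_1$ be the product of the $B_U$ over all eigenspaces $U$, and put
$$H=G(M\oplus h^1(B_1)),\qquad L=L(M\oplus h^1(B_1)).$$
The space $H^1(B_1,\Qb)$ is a representation of $P$ which contains every $U$. By Proposition \ref{A0}(2), the identity component of $H$ is $P$, and it acts faithfully on $H^1(B_1,\Q)\oplus\Q(-1)$. By Lemma \ref{mink}, $L$ is unramified at all $p\in\Sigma$. We define
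$$B=\Res_{L/\Q}(B_1)_L,\qquad\text{so that}\qquad h^1(B)\cong h^1(B_1)\otimes h^0(L).$$
Then $B$ too has semistable reduction at all $p\in\Sigma$, and good reduction wherever $M$ is unramified.

We claim that $H$ acts faithfully on $H^1(B,\Q)\oplus\Q(-1)$. If $B_1=0$, then $H=G(M)$ is connected and this has been shown. Otherwise, let $g$ act trivially. Since $h^0(L)$ contains the trivial motive, $g$ acts trivially on $h^1(B_1)$. As $h^1(B_1)\neq0$, it then acts trivially on $h^0(L)$. So $g$ lies in the identity component, and $g=1$.

Hence $M\in\langle h^1(B)\rangle$. This also gives the remaining implications in (1) and (2), because an element which is trivial or unipotent in $G(h^1(B))$ remains so in its quotient $G(M)$. \qed

\itm{Theorem}\label{ss} {\it Let $S$ be a finite set of primes and let $M$ be an abelian motive over $\Q$. The following are equivalent:
\begin{enumerate}
\item $M$ is semistable, and unramified outside $S$;
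\item $M\in\langle h^1(B)\rangle$ for a semistable abelian variety $B$ over $\Q$ with good reduction outside $S$.
\end{enumerate}
In this case $B$ can be chosen so that $G(h^1(B))\to G(M)$ is an isogeny of connected groups.}

\pf It is clear that (2) implies (1). If (1) holds, then $M$ is connected by Lemma \ref{mink}, and Theorem \ref{main} gives (2). In the proof of that theorem $\Sigma$ is now the set of all primes. So $L=\Q$, $B=B_1$ and $G(h^1(B))=P$. \qed

\itm{Corollary} {\it Let $M$ be a connected abelian motive over $\Q$. If $I_p$ acts trivially {\rm (}respectively unipotently{\rm )} on $M_\ell$ for one $\ell\ne p$, then it does so for all $\ell\ne p$. In the first case $M_p$ is crystalline at $p$.}

\pf These statements hold for $h^1(B)$ and $\Q(-1)$, by \ref{red} and \cite{Fo1}. They pass to duals, tensor products and summands, so we can apply Theorem \ref{main}. \qed

\section{Few primes of bad reduction}

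\itm{Abelian varieties}\label{schoof} Let $B$ be a semistable abelian variety over $\Q$ with good reduction outside $S$. If $S$ is empty, then $B=0$ (\cite{Fo2}, \cite{Ab1}). The same holds if $S=\{l\}$ with $l\in\{2,3,5,7,13\}$ (\cite{BK} for $l\le7$, and \cite{Sc1}). If $S=\{11\}$, then $B$ is isogenous over $\Q$ to a power of the elliptic curve $X_0(11)$ \cite{Sc1}. If $S=\{3,5\}$, then it is isogenous over $\Q$ to a power of $X_0(15)$ \cite{Sc2}.

\itm{Theorem}\label{class} {\it Let $M$ be a semistable abelian motive over $\Q$ which is unramified outside $S$.
\begin{enumerate}
\item If $S$ is empty, or $S=\{l\}$ with $l\in\{2,3,5,7,13\}$, then $M$ is a direct sum of Tate motives $\Q(m)$.
\item If $S$ is the set of prime factors of $n\in\{11,15\}$, then $M$ is a direct sum of motives $({\rm Sym}^kh^1(X_0(n)))(m)$, with $k\ge0$ and $m\in\Z$.
\end{enumerate}}

\pf We apply \ref{schoof} to the abelian variety given by Theorem \ref{ss}. In the first case $B=0$, so $M$ lies in the category generated by $\Q(-1)$. In the second case $M\in\langle h^1(X_0(n))\rangle$. The curve $X_0(n)$ has a prime of multiplicative reduction, hence no complex multiplication, and so its group is $GL_2$. The irreducible representations of $GL_2$ are the symmetric powers twisted by powers of the determinant. \qed

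\itm{Corollary} {\it Let $l\in\{2,3,5,7,13\}$, and let $X$ be a smooth projective geometrically connected variety over $\Q$. Suppose that $X$ has a smooth proper model over $\Z_p$ for every $p\ne l$, and a strictly semistable {\rm (}possibly smooth{\rm )} proper model over $\Z_l$.
\begin{enumerate}
\item If $h^i(X)$ is abelian, then it is zero for $i$ odd and a sum of copies of $\Q(-i/2)$ for $i$ even. In particular $h^{a,b}(X)=0$ for $a+b=i$ and $a\ne b$.
\item If there is a dominant rational map from a product of curves over $\Qb$ to $\ol X$, then $H^0(X,\Omega^i_X)=0$ for all $i>0$.
\end{enumerate}}

\pf The motive $h^i(X)$ is unramified outside $l$ by smooth and proper base change, and it is semistable at $l$ by \cite{RZ}. So (1) follows from Theorem \ref{class}.

For (2), let $Y$ be the product of curves, which we may take smooth and projective. Choose a smooth projective variety $Y'$ with a birational morphism $u:Y'\to Y$ and a surjective morphism $v:Y'\to\ol X$. The morphism of motives
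$$u_*v^*:h^i(\ol X)\longrightarrow h^i(Y)$$
is injective on holomorphic forms. Choose an abelian variety $C$ over $\Q$ with $h^i(Y)\in\langle h^1(\ol C)\rangle$, and let $\mathcal N$ be the kernel of $\ol\cG\to G(h^1(C))$. It is normal in $\cG$. So its invariants form a submotive $M$ of $h^i(X)$ over $\Q$, and $M$ is abelian. A complement of $M$ is a semisimple representation of $\mathcal N$ without invariants, so it maps to zero in $h^i(Y)$. Therefore $M$ contains all of $H^{i,0}(X)$. By Theorem \ref{class}, $M$ is a sum of Tate motives, and so $H^{i,0}(X)=0$ for $i>0$. \qed

\medskip

For arbitrary $S$ we obtain finiteness. The statement concerns the motives themselves and not only their Galois representations, and it does not require the Mumford-Tate conjecture.

\itm{Corollary} {\it Fix $n$ and a finite set of primes $S$. Up to isomorphism and Tate twist, there are only finitely many simple semistable abelian motives over $\Q$ of rank at most $n$ which are unramified outside $S$.}

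\pf Let $M$ be such a motive. Choose $B$ as in the last assertion of Theorem \ref{ss}, and put $P=G(h^1(B))$, so that $\dim P\le n^2+1$. We first bound the dimension of a $\Q$-simple factor $B'$ of $B$ in terms of $n$.

The space $H^1(B',\Q)$ is an irreducible representation of $P=w(\Gm)P^{\der}$, hence of $P^{\der}$. The group $P^{\der}$ splits over the splitting field of a maximal torus, whose degree is bounded in terms of $n$. So it is enough to bound the dimension of an irreducible constituent of $H^1(B',\CC)$. Let $\lambda$ be its highest weight, for an ordering of the roots which makes $\mu$ dominant, and let $\theta$ be the highest root of a simple factor. By Proposition \ref{struct}(3) we have $\langle\theta,\mu\rangle\ge1$. Both $\lambda$ and $\lambda-\langle\lambda,\theta^\vee\rangle\theta$ are weights, and $\mu$ takes only the values $0$ and $1$ on weights. Hence $\langle\lambda,\theta^\vee\rangle\le1$. Every simple coroot of the factor occurs in $\theta^\vee$, so $\lambda$ takes values at most $1$ on all simple coroots. This bounds the dimension.

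By Faltings' theorem \cite{Fa}, only finitely many isogeny classes of such $B'$ occur as $M$ varies. Let $B_*$ be the product of representatives of these classes, and $G_*=G(h^1(B_*))$. Every $M$ is an irreducible representation of $G_*$, and $G_*=w(\Gm)G_*^{\der}$ by Lemma \ref{mink} and Proposition \ref{struct}. So $M$ is determined up to Tate twist by the parity of its weight and by its restriction to $G_*^{\der}$. A semisimple group has only finitely many representations of dimension at most $n$. \qed

\section{Other number fields}

\noindent We do not know whether connectedness can be omitted from Theorem \ref{main}. The ground field, however, is essential. The definitions of Section 1 make sense over any number field, and we have the following.

\itm{Proposition} {\it Over $K=\Q(i)$ there is an abelian motive which is unramified at every prime, but does not lie in $\langle h^1(B)\rangle$ for any abelian variety $B$ over $K$ with good reduction everywhere.}

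\pf The elliptic curve $C:y^2=x^3-x$ has complex multiplication by $K$, defined over $K$. Let $M$ be the fourth tensor power of $h^1(C)$ over the coefficient field $K$. It has rank two and Hodge types $(4,0)$ and $(0,4)$. At a prime not dividing $\ell$, inertia acts on $h^1(C)_\ell$ through the roots of unity of $K$ \cite[Th. 6]{ST}. These have order dividing $4$, so $M$ is unramified everywhere. On the other hand, an abelian variety over $\Q(i)$ with good reduction everywhere is zero \cite{Fo2}, and $M$ is not a sum of Tate motives. \qed

\end{document}
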